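\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\1}{\mathds{1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}

\title[Stability of the $k$-plane transform inequality]{A short proof of stability for the endpoint $k$-plane transform inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drouot gave a quantitative form of the sharp $L^p \to L^{d+1}$ inequality for the $k$-plane transform on $\R^d$, for $k=d-1$ and for radial functions. We give a short proof that covers every $k$ and every function. It replaces the study of extremizing sequences by Steiner symmetrization of a set in $\R^{d+1}$. The stability exponent is $\max(2,p)$, and it is optimal. In particular the exponent $2$ of the original statement has to be corrected when $p>2$.
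\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix integers $1 \leq k \leq d-1$. Let $\GG_{k,d}$ be the Grassmannian of $k$-dimensional subspaces of $\R^d$, with its invariant probability measure. An affine $k$-plane has the form $\theta+y$ with $\theta \in \GG_{k,d}$ and $y \in \theta^\perp$, and we give the set $\MM_{k,d}$ of these planes the measure $dy\,d\theta$. The $k$-plane transform of $f:\R^d \to \R$ is
\[
\RR f(\theta+y) = \int_\theta f(x+y)\,dx .
\]
Christ \cite{Christ1} showed that $\RR$ is bounded from $L^p(\R^d)$ to $L^q(\MM_{k,d})$ for
\[
p = \frac{d+1}{k+1}, \qquad q = d+1 .
\]
The sharp form of this bound, conjectured in \cite{BaeLos}, was obtained in \cite{Christ4}, \cite{Drouot1} and \cite{Flock}. Let $\EE$ be the set of functions
\[
h(x) = C\,(1+|Lx|^2)^{-\frac{k+1}{2}},
\]
where $C \in \R\setminus\{0\}$ and $L$ is an invertible affine map of $\R^d$.

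\begin{theorem}[Christ, Drouot, Flock]\label{thm:sharp}
For every nonzero $f \in L^p(\R^d)$,
\[
\frac{\|\RR f\|_q}{\|f\|_p} \leq A_\RR = \left(2^{k-d}\frac{|\Ss^k|^d}{|\Ss^d|^k}\right)^{\frac1{d+1}},
\]
and equality holds exactly when $f \in \EE$.
\end{theorem}

The stability problem is to control $d(f,\EE) = \inf_{h \in \EE}\|f-h\|_p$ by the loss in this inequality. The main theorem of Drouot's paper \cite[Theorem 2]{Drouot2} states a quadratic estimate, provided that $k=d-1$ or $f$ is radial. Most of the work behind it goes into the precompactness of extremizing sequences. For $k=d-1$ this comes from \cite{Christ3}, which builds on \cite{Christ2}. For radial functions it is proved in \cite{Drouot2} by concentration-compactness. The remaining case is raised as a problem in \cite{Drouot3}.

\subsection{Main results}
We prove the following without any precompactness theorem.

\begin{theorem}\label{thm:main}
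Let $1 \leq k \leq d-1$ and $s = \max(2,p)$. There is $c_\RR>0$, depending only on $k$ and $d$, such that every nonzero $f \in L^p(\R^d)$ satisfies
\begin{equation}\label{eq:main}
\frac{\|\RR f\|_q}{\|f\|_p} \leq A_\RR\left(1 - c_\RR\left(\frac{d(f,\EE)}{\|f\|_p}\right)^{s}\right).
\end{equation}
This fails for every smaller exponent $s$, even among radial functions.
\end{theorem}

When $p \leq 2$, which includes $k=d-1$, this is Drouot's estimate with the radial assumption removed. When $p>2$, that is $d>2k+1$, the quadratic estimate stated in \cite{Drouot2} for radial functions is false. The second variation used there controls an $L^2$ norm, which is then weaker than the $L^p$ norm. Counterexamples are given at the end of Section \ref{sec:proof}. Thus Theorem \ref{thm:main} contains every true case of Drouot's statement and gives the best exponent in the others.

We deduce Theorem \ref{thm:main} from an estimate that has the same form for all $p$. For $f \geq 0$ let
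\[
N(f) = \sup\left\{\int_{\R^d} f\,h^{p-1} \ : \ h \in \EE,\ h>0,\ \|h\|_p=1\right\}.
\]

\begin{theorem}\label{thm:N}
There is $c>0$, depending only on $k$ and $d$, such that every nonnegative $f \in L^p(\R^d)$ satisfies
\[
N(f) \leq \frac{\|\RR f\|_q}{A_\RR} \leq (1-c)\|f\|_p + c\,N(f).
\]
\end{theorem}

In other words, the loss in Theorem \ref{thm:sharp} is comparable to the least loss in H\"older's inequality against an extremizer. The proofs do not use Theorem \ref{thm:sharp}, nor even the boundedness of $\RR$. They rely on four classical facts: the Brunn--Minkowski inequality, the convergence of iterated Steiner symmetrizations, the decomposition into spherical harmonics, and the uniform convexity of $L^p$.

Estimates such as \eqref{eq:main} go back to Bianchi and Egnell \cite{BiaEgn}. The exponent $\max(2,p)$ was found by Figalli and Zhang \cite{FigZha} for the Sobolev inequality, and by Frank, Peteranderl and Read \cite{FraPetRea} for harmonic extensions.

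\subsection{Outline of the proof}
In Section \ref{sec:prelim} we lift $f$ to a function on $\Ss^d$, following Drury \cite{Drury}, and then to a star-shaped set $K \subset \R^{d+1}$. Theorem \ref{thm:sharp} becomes the Busemann--Straus--Grinberg inequality for the central sections of $K$; see \cite{Rubin} and \cite{DanPaoPiv} for this circle of inequalities. Extremizers become centered ellipsoids.

In Section \ref{sec:steiner} we deform $K$ toward a ball without increasing the loss. The deformation is the sliding of intervals of Rogers \cite{Rogers} and Brascamp, Lieb and Luttinger \cite{BraLieLut}. Their inequality was applied to $\RR$ in \cite{Christ1}, and the graph coordinates we use appear in \cite{Christ4} and \cite{Flock}. For hyperplane sections, monotonicity under Steiner symmetrization is in \cite{AdaPaoPivSim} and, in continuous form, in \cite{MilShaYeh}.

Sections \ref{sec:gap} and \ref{sec:local} prove Theorem \ref{thm:N} near $\EE$. As in \cite{Drouot2}, this rests on a spectral gap and on Christ's splitting of a perturbation into its small and large values \cite{Christ5}.

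Section \ref{sec:proof} treats functions far from $\EE$. The deformation must cross the boundary of the region where the local estimate holds. There the loss is bounded below, so it was bounded below from the start. This use of a flow is due to Christ \cite{Christ6}, and was applied to the Sobolev inequality in \cite{DolEstFigFraLos}. The point of the present proof is to run it on $K$ rather than on $f$. Symmetrizing $f$ only leads to some radial function, whereas symmetrizing $K$ leads to an extremizer.

\subsection{Notations}
\begin{itemize}
\item We put $n=d+1=q$ and $m=k+1$. Thus $2 \leq m \leq n-1$ and $p=n/m>1$.
\item Sets and functions are Borel, and functions are real unless stated otherwise.
\item $B$ is the unit ball of $\R^n$, and $\sigma$ is the uniform probability measure on $\Ss^d = \partial B$.
\item Convergence and continuity for sets refer to the distance $|K \triangle K'|$.
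\item $C$ denotes a positive constant that depends only on $k,d$ and may change from line to line. The constant $C_\eta$ may also depend on $\eta$. We write $a \lesssim b$ for $a \leq Cb$, and $a \sim b$ for $a \lesssim b \lesssim a$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Functions on the sphere and sets}
For a function $F$ on $\Ss^d$ and $E \in \GG_{m,n}$, let $\SSS F(E)$ be the mean of $F$ over $E \cap \Ss^d$. By rotation invariance $\int \SSS F = \int F$. Hence $\SSS$ is a contraction on $L^1$ and, by Jensen's inequality, on $L^2$. We extend $F$ to $\R^n\setminus\{0\}$ as a function homogeneous of degree $-m$. This defines $F \circ L$ for every invertible linear map $L$.

To a set $K \subset \R^n$ we attach
\[
F_K(x) = m\int_0^\infty \1_K(rx)\,r^{m-1}dr, \qquad v(K) = \left(\frac{|K|}{|B|}\right)^{1/p}, \qquad J(K) = \|\SSS F_K\|_n .
\]
In polar coordinates, $\SSS F_K(E) = |K \cap E|/|B \cap E|$. Every $Z \subset (0,\infty)$ satisfies $|Z|^p \leq \int_Z p\,t^{p-1}dt$, because the integrand increases. With $t=r^m$ this gives $F_K(x)^p \leq n\int_0^\infty \1_K(rx)r^{n-1}dr$. Since also $|F_K - F_{K'}| \leq F_{K \triangle K'}$, integration over $\Ss^d$ yields
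\begin{equation}\label{eq:bath}
\|F_K\|_p \leq v(K), \qquad \|F_K - F_{K'}\|_p \leq v(K \triangle K').
\end{equation}
Conversely, every $F \geq 0$ comes from a star-shaped set:
\begin{equation}\label{eq:star}
K = \{F \geq 1\} \subset \R^n \quad \Longrightarrow \quad F_K = F \ \text{ and } \ v(K) = \|F\|_p .
\end{equation}

\begin{lem}\label{lem:graph}
There are constants $C_1,C_2>0$ such that, for $K \subset \R^n$ and $f \geq 0$,
\begin{align}
J(K)^n &= C_1\int_{\R^{(n-m)\times m}}\left(\int_{\R^m}\1_K(y,Ty)\,dy\right)^n dT, \label{eq:J}\\
\|\RR f\|_q^q &= C_2\int_{\R^{(d-k)\times k}}\int_{\R^{d-k}}\left(\int_{\R^k} f(z,b+T'z)\,dz\right)^n db\,dT'. \label{eq:R}
\end{align}
\end{lem}

\begin{proof}
A random element of $\GG_{m,n}$ is the column span of a standard Gaussian $n \times m$ matrix. Write this matrix as $\binom{X}{TX}$ with $X$ square, so that the span is the graph of $T$. The density of $T$ is proportional to
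\[
\int e^{-\frac12 \operatorname{tr} X^t(\Id+T^tT)X}\,|\det X|^{n-m}\,dX = C\det(\Id+T^tT)^{-n/2}.
\]
The area element of the graph is $\det(\Id+T^tT)^{1/2}dy$. The determinants cancel, which proves \eqref{eq:J}.

Likewise, put $\Delta = \det(\Id+T'^tT')$ and let $\theta$ be the graph of $T'$. Then $d\theta = C\Delta^{-d/2}dT'$ and the area element is $\Delta^{1/2}dz$. As $(z,b) \mapsto (z,b+T'z)$ preserves volume, Lebesgue measure on $\theta^\perp$ is $\Delta^{-1/2}db$. Again the determinants cancel.
\end{proof}

\subsection{Symmetries}
Let $F \geq 0$ and $|\det L|=1$. Then
\begin{equation}\label{eq:inv}
\|F \circ L\|_p = \|F\|_p, \qquad \|\SSS(F \circ L)\|_n = \|\SSS F\|_n .
\end{equation}
Indeed, by \eqref{eq:star} it is enough to see that $L$ preserves $v$ and $J$. This is clear for $v$, and for $J$ when $L$ is orthogonal. When $L$ is diagonal, rescaling $y$ and $T$ in \eqref{eq:J} gives $J(LK)^n = |\det L|^m J(K)^n$. The singular value decomposition gives the general case.

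Let $h_L(x) = |Lx|^{-m}$, so that $\|h_L\|_p=1$. The first identity in \eqref{eq:inv}, applied to $(Fh_L^{p-1})^{1/p}$, shows that $\int F h_L^{p-1}d\sigma = \int F \circ L^{-1}d\sigma$. We may therefore define
\[
N(F) = \sup_{|\det L|=1}\int F\,h_L^{p-1}\,d\sigma = \sup_{|\det L|=1}\int F \circ L\,d\sigma .
\]
The first expression and H\"older's inequality give
\begin{equation}\label{eq:lip}
N(F) \leq \|F\|_p, \qquad |N(F)-N(F')| \leq \|F-F'\|_p .
\end{equation}
The second shows that $N(F \circ L)=N(F)$. As $\int F \circ L = \int \SSS(F \circ L) \leq \|\SSS(F \circ L)\|_n$, it also gives
\begin{equation}\label{eq:lower}
N(F) \leq \|\SSS F\|_n .
\end{equation}

\subsection{From $\RR$ to $\SSS$}
For $f \geq 0$ on $\R^d$, define $\Ii f$ almost everywhere on $\R^n = \R \times \R^d$ by
\[
\Ii f(r,rx) = \gamma\,|r|^{-m}f(x),
\]
where $\gamma>0$ is a constant. The set $K=\{\Ii f \geq 1\}$ consists of the points $(r,rx)$ with $|r|^m \leq \gamma f(x)$. Write $y=(r,rz)$, and let $b$ be the first column of $T=(b \ \, T')$. Integration in $r$ gives
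\[
|K| = \frac{2\gamma^p}{n}\int_{\R^d}f^p, \qquad \int_{\R^m}\1_K(y,Ty)\,dy = \frac{2\gamma}{m}\int_{\R^k}f(z,b+T'z)\,dz .
\]
We fix $\gamma$ so that $\|\Ii f\|_p=\|f\|_p$. By Lemma \ref{lem:graph}, $\|\SSS\Ii f\|_n$ is a fixed multiple of $\|\RR f\|_q$. To find the multiple, take $h=(1+|x|^2)^{-m/2}$. Then $\Ii h$ is constant on $\Ss^d$, while
\[
\|h\|_p^p = \tfrac12|\Ss^d|, \qquad \RR h(\theta+y) = \tfrac12|\Ss^k|(1+|y|^2)^{-1/2}, \qquad \|\RR h\|_q^q = 2^{-q}|\Ss^k|^d|\Ss^d| .
\]
So $\|\RR h\|_q = A_\RR\|h\|_p$, and the multiple is $1/A_\RR$.

By completing the square, the positive elements of $\EE$ are the functions $Q(1,x)^{-m/2}$ with $Q$ a positive definite quadratic form on $\R^n$. Hence $\Ii$ maps those of norm one onto the functions $h_L$, $|\det L|=1$. It also preserves $\int fh^{p-1} = \|f^{1/p}h^{1-1/p}\|_p^p$. Altogether,
\begin{equation}\label{eq:transfer}
\|\Ii f\|_p = \|f\|_p, \qquad \|\SSS\Ii f\|_n = \frac{\|\RR f\|_q}{A_\RR}, \qquad N(\Ii f)=N(f).
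\end{equation}

\section{Steiner symmetrization}\label{sec:steiner}

Let $K \subset \R^n$ be bounded and $u \in \Ss^d$. The Steiner symmetral $K^u$ is obtained by replacing the intersection of $K$ with each line parallel to $u$ by the interval of the same length centered on $u^\perp$. This operation preserves volume and inclusion in a centered ball, and it does not increase $|K \triangle K'|$. We use the following classical theorem (see the appendix of \cite{BraLieLut}, or \cite{Volcic}):
\begin{quote}
\emph{For every bounded measurable $K$, some sequence of successive Steiner symmetrals of $K$ converges to the centered ball $K^*$ of the same volume.}
\end{quote}

Choose orthonormal coordinates with $u=e_n$. Call a set \emph{$u$-elementary} if it is a finite union of boxes $Q_j \times [c_j-r_j,c_j+r_j]$, $r_j>0$, with disjoint interiors, where the $Q_j$ are cubes of one grid in $\R^{n-1}$. Every bounded set is a limit of uniformly bounded $u$-elementary sets.

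\begin{lem}\label{lem:slide}
Every $u$-elementary set $P$ is joined to $P^u$ by a continuous path of $u$-elementary sets along which the volume is constant and $J$ is nondecreasing.
\end{lem}

\begin{proof}
Let $P_t = \bigcup_j Q_j \times [tc_j-r_j,tc_j+r_j]$. Decrease $t$ from $1$ until two boxes over the same cube touch, or until $t=0$. Up to that moment the interiors stay disjoint, so the volume is constant. Split $T$ in \eqref{eq:J} into its last row $w \in \R^m$ and its other rows $T_0$, if any. Expanding the $n$-th power gives
\[
J(P_t)^n = C_1\sum_{j_1,\dots,j_n}\int \big|\{w : |w \cdot y_i - tc_{j_i}| \leq r_{j_i} \text{ for all } i\}\big| \prod_{i=1}^n \1_{Q_{j_i}}(y_i,T_0y_i)\;dT_0\,dy_1\cdots dy_n .
\]
The set in braces is the section at height $t$ of a convex subset of $\R^m \times \R$ that is symmetric about the origin. It is bounded for almost all $(y_1,\dots,y_n)$. The $m$-th root of its volume is even in $t$, and concave on its support by the Brunn--Minkowski inequality. So $J(P_t)$ does not decrease as $t$ decreases.

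If two boxes touch, merge them and start again. Each merger lowers the number of boxes. We therefore end with one centered box over each cube, and this set is $P^u$.
\end{proof}

On the subsets of a fixed ball the functions $F_K$ are uniformly bounded, so $J$ is continuous there by \eqref{eq:bath} and the $L^1$ bound for $\SSS$. Lemma \ref{lem:slide} and approximation now give, for every bounded $K$,
\begin{equation}\label{eq:mono}
J(K) \leq J(K^u).
\end{equation}
Iterating and passing to the limit, we get $J(K) \leq J(K^*) = v(K)$. By \eqref{eq:star}, this means
\begin{equation}\label{eq:sharpS}
\|\SSS F\|_n \leq \|F\|_p
\end{equation}
for bounded $F \geq 0$. Monotone convergence and $|\SSS F| \leq \SSS|F|$ extend \eqref{eq:sharpS} to all of $L^p(\Ss^d)$.

\section{Bounds on $\SSS^*\SSS$}\label{sec:gap}

Let $V$ be the space of restrictions to $\Ss^d$ of quadratic forms. It is spanned by the spherical harmonics of degrees $0$ and $2$. Let $\pi$ be the orthogonal projection onto $V$. Since $V$ is a finite-dimensional space of bounded functions, $\pi$ is bounded from $L^1$ to $L^2$.

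\begin{lem}\label{lem:gap}
Every $G \in L^2(\Ss^d)$ satisfies
\[
\|\SSS G\|_2^2 \leq \frac34\cdot\frac{p-1}{n-1}\,\|G\|_2^2 + \|\pi G\|_2^2 .
\]
\end{lem}

\begin{proof}
The value $\SSS^*\SSS G(x)$ is the mean of $\SSS G(E)$ over the subspaces $E$ containing $x$. This operator commutes with $O(n)$, so it acts on the spherical harmonics of degree $j$ as a scalar $\lambda_j \in [0,1]$. Clearly $\lambda_j=0$ for odd $j$. It remains to bound $\lambda_{2\ell}$ for $\ell \geq 2$. We test on the complex harmonic polynomial $Y(x)=(x_1+ix_2)^{2\ell}$ at the point $e_1$.

Fix $E \ni e_1$, and let $g$ be a standard Gaussian vector of $E$. Its coordinates $g_1,g_2$ are independent, with variances $1$ and $\tau$, where $\tau \in [0,1]$ is the squared length of the projection of $e_2$ on $E$. Thus $\mathbb{E}\,e^{z(g_1+ig_2)} = e^{(1-\tau)z^2/2}$. Comparing the coefficients of $z^{2\ell}$ and using polar coordinates in $E$, we find
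\[
1 \cdot 3 \cdots (2\ell-1)\,(1-\tau)^\ell = \mathbb{E}\,Y(g) = m(m+2)\cdots(m+2\ell-2)\;\SSS Y(E).
\]
For $\ell \geq 2$ it follows that $\SSS Y(E) \leq \frac{3}{m(m+2)}(1-\tau)$. The mean of $\tau$ over $E \ni e_1$ is $\frac{m-1}{n-1}$, and $Y(e_1)=1$. Therefore
\[
\lambda_{2\ell} \leq \frac{3}{m(m+2)}\cdot\frac{n-m}{n-1} \leq \frac34\cdot\frac{p-1}{n-1}. \qedhere
\]
\end{proof}

\section{The local estimate}\label{sec:local}

\begin{proposition}\label{prop:local}
There is $\delta \in (0,1)$ such that every nonnegative $F \in L^p(\Ss^d)$ with $N(F) \geq (1-\delta)\|F\|_p$ satisfies
\[
\|\SSS F\|_n \leq \tfrac45\|F\|_p + \tfrac15 N(F).
\]
\end{proposition}

\begin{proof}
We may assume $F \neq 0$, so that $N(F)>0$.

\emph{Normalization.} The supremum defining $N(F)$ is attained. Indeed, suppose that $|\det L_j|=1$ and $\|L_j\| \to \infty$. Along a subsequence $L_j/\|L_j\|$ has a nonzero limit, so $h_{L_j} \to 0$ almost everywhere. The functions $h_{L_j}^{p-1}$ have norm one in $L^{p'}$, hence tend weakly to $0$ along this subsequence. Maximizing sequences are therefore bounded, and $\int Fh_L^{p-1}$ is continuous in $L$.

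By \eqref{eq:inv} and homogeneity we may now assume $N(F) = \int F = 1$. For $M$ symmetric with trace zero, the function $t \mapsto \int F(x)|e^{tM}x|^{m-n}d\sigma$ is maximal at $t=0$. Its derivative vanishes there, so $\int F(x)\,(Mx \cdot x)\,d\sigma=0$. Consequently $G=F-1$ satisfies $\pi G=0$. Put
\[
D = \|F\|_p^p-1 = \int \psi(G)\,d\sigma, \qquad \psi(t) = (1+t)^p-1-pt .
\]
Then $0 \leq D \leq (1-\delta)^{-p}-1$. We take $\delta$ small enough that $D \leq 1$.

\emph{Splitting.} Let $0<\eta<1/2$ and write $G=U+W$ with $U=G\,\1_{\{|G| \leq \eta\}}$. For $|t| \leq \eta$, Taylor's formula gives $\binom p2 t^2 \leq (1+C\eta)\psi(t)$. For $t \geq -1$ with $|t|>\eta$ we have $|t|+|t|^p \leq C_\eta\psi(t)$, because $\psi$ is positive away from $0$ and grows like $t^p$. Thus
\begin{equation}\label{eq:UW}
\binom p2\|U\|_2^2 \leq (1+C\eta)D, \qquad \|W\|_1+\|W\|_p^p \leq C_\eta D .
\end{equation}

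The large part $W$ is negligible after applying $\SSS$. We have $\int|\SSS W| \leq C_\eta D$. By \eqref{eq:sharpS} we also have $\int|\SSS W|^n \leq C_\eta D^m \leq C_\eta D^2$. H\"older's inequality then gives
\[
\int|\SSS W|^2 \leq \left(\int|\SSS W|\right)^{\frac{n-2}{n-1}}\left(\int|\SSS W|^n\right)^{\frac1{n-1}} \leq C_\eta D^{\frac n{n-1}} .
\]
For the small part, $\|\pi U\|_2 = \|\pi W\|_2 \leq C_\eta D$. Lemma \ref{lem:gap} and \eqref{eq:UW} therefore give
\[
\binom n2\|\SSS U\|_2^2 \leq \left(\frac34+C\eta\right)\frac np\,D + C_\eta D^2 .
\]

\emph{Expansion.} For $|a| \leq \eta$ and $b \in \R$, the binomial formula and $2ab \leq \eta a^2+b^2/\eta$ give
\[
(1+a+b)^n \leq 1+n(a+b)+\left(\binom n2+C\eta\right)a^2+C_\eta\left(b^2+|b|^n\right).
\]
Take $a=\SSS U$ and $b=\SSS W$, and integrate. The linear term drops out because $\int \SSS G=\int G=0$. Using the bounds above and $(1+x)^{1/n} \leq 1+x/n$, we obtain
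\[
\|\SSS F\|_n-1 \leq \left(\frac34+C\eta\right)\frac Dp + C_\eta D^{\frac n{n-1}} .
\]
On the other hand $\|F\|_p-1 = D/p+O(D^2)$. Choosing first $\eta$ and then $\delta$ small enough, we get $\|\SSS F\|_n-1 \leq \frac45(\|F\|_p-1)$. Since $N(F)=1$, this is the claim.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:N}}\label{sec:proof}

Let $\delta$ be given by Proposition \ref{prop:local}.

\begin{proposition}\label{prop:far}
Every nonnegative $F \in L^p(\Ss^d)$ with $N(F)<(1-\delta)\|F\|_p$ satisfies $\|\SSS F\|_n \leq (1-\delta/5)\|F\|_p$.
\end{proposition}

\begin{proof}
For bounded sets $K$ of positive volume, put
\[
\phi(K) = \frac{J(K)}{v(K)}, \qquad \beta(K) = \frac{N(F_K)}{v(K)} .
\]
Both are continuous, by \eqref{eq:bath}, \eqref{eq:lip} and \eqref{eq:sharpS}. Since $\|F_K\|_p \leq v(K)$, Proposition \ref{prop:local} shows that
\begin{equation}\label{eq:wall}
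\phi(K)>1-\delta/5 \quad \Longrightarrow \quad \beta(K) \neq 1-\delta .
\end{equation}
Call $K$ \emph{bad} if $\phi(K)>1-\delta/5$ and $\beta(K)<1-\delta$. By truncation we may assume that $F$ is bounded, so by \eqref{eq:star} it suffices to show that there is no bad set.

Suppose that $K$ is bad, and let $u \in \Ss^d$. Take $u$-elementary sets $P_j \to K$. For large $j$ they are bad. Along the path of Lemma \ref{lem:slide} from $P_j$ to $P_j^u$, the function $\phi$ stays above $1-\delta/5$. By \eqref{eq:wall} and the intermediate value theorem, $\beta(P_j^u)<1-\delta$. Since $P_j^u \to K^u$, we get $\beta(K^u) \leq 1-\delta$. Now $\phi(K^u) \geq \phi(K)$ by \eqref{eq:mono}, so \eqref{eq:wall} excludes equality. Hence $K^u$ is bad.

All successive Steiner symmetrals of $K$ are therefore bad, and in the limit $\beta(K^*) \leq 1-\delta$. This is absurd, since $\beta=1$ on centered balls.
\end{proof}

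\begin{proof}[Proof of Theorem \ref{thm:N}]
Let $c=\delta/5$. As $0 \leq N(F) \leq \|F\|_p$, Propositions \ref{prop:local} and \ref{prop:far} give
\[
\|\SSS F\|_n \leq \|F\|_p - c\,\big(\|F\|_p-N(F)\big)
\]
for every nonnegative $F \in L^p(\Ss^d)$. Together with \eqref{eq:lower} and \eqref{eq:transfer}, this is the theorem.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Let $\|f\|_p=1$ and $\|\RR f\|_q=A_\RR(1-\epsi)$. By Theorem \ref{thm:N} applied to $|f|$, we have $0 \leq \epsi \leq 1$. We must show that $d(f,\EE)^s \lesssim \epsi$.

Assume first that $f \geq 0$. The uniform convexity of $L^p$ (\cite{Clarkson} for $p \geq 2$, \cite{Hanner} for $1<p \leq 2$) states that unit vectors $f,h$ satisfy
\[
\|f-h\|_p^s \lesssim 2-\|f+h\|_p .
\]
If $h \in \EE$ is positive and of norm one, then $\|f+h\|_p \geq \int (f+h)h^{p-1} = 1+\int fh^{p-1}$. Optimizing in $h$ and using Theorem \ref{thm:N}, we get
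\[
d(f,\EE)^s \lesssim 1-N(f) \leq \epsi/c .
\]

In general write $f=f_+-f_-$. Changing $f$ to $-f$ if needed, we may assume that $a=\|f_-\|_p^p \leq 1/2$. Pointwise, $|\RR f|^q \leq (\RR f_+)^q+(\RR f_-)^q$. Since $q/p=m \geq 2$, it follows that
\[
(1-\epsi)^q \leq (1-a)^m+a^m \leq (1-a)^2+a^2 \leq 1-a ,
\]
and so $a \leq q\epsi$. The first case applies to $|f|$, whose loss is at most $\epsi$. Therefore
\[
d(f,\EE) \leq d(|f|,\EE)+2a^{1/p} \lesssim \epsi^{1/s}+\epsi^{1/p} \lesssim \epsi^{1/s}. \qedhere
\]
\end{proof}

This also reproves Theorem \ref{thm:sharp}. If $\epsi=0$, then up to sign $f \geq 0$ and $N(f)=\|f\|_p$. The supremum defining $N$ is attained, so the equality case of H\"older's inequality gives $f \in \EE$. The converse follows from the lower bound in Theorem \ref{thm:N}.

\medskip

\noindent\textbf{Remark} \emph{(Sharpness of the exponent).} We prove the last assertion of Theorem \ref{thm:main}. Let $h_0$ be the positive multiple of $(1+|x|^2)^{-m/2}$ of norm one. Take $0<t \leq 1/2$, $\rho>0$ and an integer $1 \leq M \leq 1/\rho$. Consider the union of shells
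\[
Z = \bigcup_{j=1}^M\big\{x \in \R^d : 1+(2j-1)\rho<|x|<1+2j\rho\big\},
\]
and the radial function $f=(1-t\1_Z)h_0$. Put $\mu=\int_Z h_0^p \sim |Z| \sim M\rho$. Then $N(f) \geq \int fh_0^{p-1} = 1-t\mu$ and $\frac12 \leq \|f\|_p \leq 1-t\mu+Ct^2\mu$. The lower bound in Theorem \ref{thm:N} gives
\[
1-\frac{\|\RR f\|_q}{A_\RR\|f\|_p} \lesssim t^2\mu .
\]

For $x \in Z$, the points $x^\pm = x \pm \rho x/|x|$ lie outside $Z$. If $\rho \leq \kappa t$, with $\kappa=\kappa(k,d) \in (0,1)$ small enough, then $f(x^\pm)-f(x) \gtrsim t$. On the other hand, a positive $h \in \EE$ has convex superlevel sets, so $h(x) \geq \min(h(x^+),h(x^-))$. Hence $|f-h| \gtrsim t$ at one of the three points $x,x^+,x^-$. The maps $x \mapsto x^\pm$ are injective on $Z$ with Jacobian $\sim 1$, so $\|f-h\|_p^p \gtrsim t^p\mu$. A negative $h$ is farther from $f$ than $-h$ is. Thus $d(f,\EE) \gtrsim t\mu^{1/p}$.

If \eqref{eq:main} holds for radial functions with some exponent $s'$, we conclude that $(t\mu^{1/p})^{s'}$ is at most a constant times $t^2\mu$. Taking $t=1/2$, $M=1$ and $\rho \to 0$ forces $s' \geq p$. Taking $\rho=\kappa t$, $M=\lfloor 1/\rho \rfloor$ and $t \to 0$ forces $s' \geq 2$. \qed

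\end{document}
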